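\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,thmtools,thm-restate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\widetilde{\mathcal{F}}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\title{The complexity of sampling simple graphs\\ with fixed degree-color sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
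We study uniform sampling of simple graphs with prescribed degrees and prescribed numbers of edges between color classes. This is the problem behind the exact goodness-of-fit test for the degree-corrected stochastic blockmodel. For two colors we give a polynomial-time sampler and an approximate counting scheme that work for every input. They combine a new log-concavity inequality with the recent approximation scheme for perfect matchings. Markov bases of small moves cannot achieve this: on some two-colored fibers, every chain that changes at most $n/50$ vertex pairs per step needs exponential time. Three colors already encode every instance of the Exact Matching problem. Even so, for each fixed number of colors we sample in polynomial time for all but a small fraction of the data generated by the model, whatever its parameters. When the number of colors is unbounded, deciding whether such a graph exists is NP-complete, as conjectured by Erd\H{o}s, Hartke, van Iersel and Mikl\'os.
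\end{abstract}

\section{Introduction}

In this paper a \emph{graph} is a simple graph, usually on the vertex set $[n]=\{1,\dots,n\}$ with $n\geq 2$, and we identify it with its set of edges. We write $d(G)$ for the degree sequence of $G$ and $\G(d)$ for the set of graphs with degree sequence $d$. The \emph{distance} between two graphs $G$ and $G'$ is the size of the symmetric difference $G\sd G'$. This is the 1-norm of the move that takes one to the other.

The standard way to sample from $\G(d)$ is the switch Markov chain, whose analysis was begun by Kannan, Tetali and Vempala \cite{KTV}. Polynomial mixing for all degree sequences was proved recently in the bipartite case \cite{FQW}, and has been announced for general graphs \cite{OAIswitch}. For networks with community structure, one needs to fix more than the degrees.

\begin{defn}
Let $z:[n]\to[k]$ be a coloring and put $K=\binom{k+1}{2}$. The \emph{color sequence} $c(G)\in\Z^K$ has one entry $c(i,j)$ for each $1\le i\le j\le k$, namely the number of edges of $G$ whose ends have colors $i$ and $j$. The \emph{simple-graph fiber} of a \emph{degree-color sequence} $(d;c)$ is
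\[
\F(d;c)=\{G\in\G(d): c(G)=c\}.
\]
We call it a \emph{fiber} for short.
\end{defn}

\begin{example}
Let $n=6$, let vertices $1,\dots,4$ have color 1, and let vertices $5,6$ have color 2. For $d=(1,\dots,1)$, the 15 graphs in $\G(d)$ fall into two fibers. The 3 graphs that contain the edge $56$ have $c=(2,0,1)$, and the other 12 have $c=(1,2,0)$. With two colors, $d$ and $c(1,1)$ always determine the rest of $c$.
\end{example}

The degree-corrected stochastic blockmodel, or \emph{$\beta$-SBM}, gives $G$ probability proportional to $\exp(\beta\cdot d(G)+\alpha\cdot c(G))$, where $\beta\in\R^n$ and $\alpha\in\R^K$. Conditioned on $(d(G);c(G))$, the graph is uniform on its fiber. An exact test of the model therefore compares the observed graph with uniform samples from its fiber \cite{Karwa}. Following Diaconis and Sturmfels \cite{DS}, one usually tries to generate these samples by a random walk whose steps come from a Markov basis. Almendra-Hern\'andez, De Loera and Petrovi\'c \cite{ADP} proved that color-preserving switches connect all fibers of multigraphs. They also showed that for simple graphs the necessary moves grow with $k$, and they conjectured that moves of 1-norm 8 suffice for $k=2$.

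The same fibers appear in combinatorics as the realizations of a \emph{partition adjacency matrix}. Erd\H{o}s, Hartke, van Iersel and Mikl\'os \cite{EHIM} showed that for two colors one can find a realization in polynomial time, and that switches and double switches connect the fiber. Czabarka, Sz\'ekely, Toroczkai and Walker \cite{CSTW} gave a randomized polynomial-time algorithm that finds a realization for each fixed $k$. Much less is known about sampling. Amanatidis and Kleer \cite{AK} obtained polynomial-time samplers for two colors when the degrees are constant on each color class, and for certain sparse instances. Our first result removes all such assumptions.

As usual, an \emph{FPRAS} is a randomized algorithm that, with probability at least $3/4$, approximates a quantity within a factor $1\pm\ep$ in time polynomial in the input size and $1/\ep$. Distances between distributions are in total variation.

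\begin{restatable}{thm}{thmsampler}\label{thm:sampler}
Let $k=2$. There is a randomized algorithm that, given $\ep>0$ and any $z,d,c$ with $\F(d;c)\neq\emptyset$, samples within distance $\ep$ of the uniform distribution on $\F(d;c)$, in time polynomial in $n$ and $\log(1/\ep)$. There is also an FPRAS for $|\F(d;c)|$.
\end{restatable}

The algorithm samples from $\G(d)$ with a weight on the monochromatic edges and waits until it hits the fiber. The weighted sampling uses the recent FPRAS for perfect matchings in general graphs \cite{OAIpm,LM}, stated below as Theorem~\ref{thm:pm}. The difficulty is to show that some weight makes the fiber likely. For a two-coloring and a degree sequence $d$, let $N_t$ be the number of graphs in $\G(d)$ with exactly $t$ edges inside the first color class. Consecutive terms of this sequence can differ by an exponential factor (Example~\ref{ex:half}). We prove that the sequence is nevertheless log-concave up to a polynomial factor, with a loss that does not grow with the distance between the indices.

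\begin{restatable}{thm}{thmconcave}\label{thm:concave}
For every two-coloring of $[n]$, every $d$, and all integers $a\le t\le b$,
\[
N_aN_b\le n^{18}\,N_t\,N_{a+b-t}.
\]
\end{restatable}

Since two-colored fibers are connected by small moves, one might expect a walk with such moves to do as well as Theorem~\ref{thm:sampler}. It does not, in sharp contrast with the case of one color. Below, the mixing time is the number of steps needed to come within distance $1/4$ of stationarity from every starting state.

\begin{restatable}{thm}{thmslow}\label{thm:slow}
For every $n\ge 8$ divisible by $4$ there is a nonempty two-colored fiber on $n$ vertices with the following property. Every Markov chain on the fiber that preserves the uniform distribution, and moves by distance at most $n/50$ in each step, has mixing time at least $2^{n/8-4}$.
\end{restatable}

A third color changes the nature of the problem. Given a graph $H$, a set of red edges and an integer $r$, an \emph{exact matching} is a perfect matching of $H$ with exactly $r$ red edges. Deciding whether one exists is the Exact Matching problem of Papadimitriou and Yannakakis \cite{PY}. It has a randomized polynomial-time algorithm \cite{MVV}. For general graphs no deterministic one is known (see \cite{Du} for the bipartite case), and we know of no FPRAS for the number of exact matchings. The paper \cite{CSTW} treats Exact Matching and the realization problem as special cases of a more general problem. We show that they are equivalent.

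\begin{restatable}{thm}{thmthree}\label{thm:three}
Given an instance of Exact Matching, one can construct in polynomial time a three-colored fiber and a polynomial-time computable bijection from the fiber to the set of exact matchings. For every fixed $k\ge3$, deciding nonemptiness, approximate counting and almost uniform sampling for $k$-colored fibers are polynomial-time equivalent to the corresponding problems for exact matchings.
\end{restatable}

The authors of \cite{EHIM} conjectured that the realization problem is NP-complete when there are about $\sqrt n$ colors, and \cite{CSTW} repeats the conjecture. We confirm it.

\begin{restatable}{thm}{thmnp}\label{thm:np}
Deciding whether $\F(d;c)\ne\emptyset$ is NP-complete. This remains true when $k\le n^{\eta}$, for any fixed $\eta>0$.
\end{restatable}

We do not settle whether every fiber can be sampled in polynomial time for fixed $k\geq 3$. By Theorem~\ref{thm:three}, this is exactly the question of sampling exact matchings. For the statistical test, however, the worst case can be avoided.

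\begin{restatable}{thm}{thmtypical}\label{thm:typical}
Fix $k$. There is a randomized algorithm with input $z$, a graph $G$ and $\delta,\ep\in(0,1)$, running in time polynomial in $n$, $1/\delta$ and $\log(1/\ep)$, with the following property. For all $\alpha,\beta$, with probability at least $1-\delta$ over a graph $G$ drawn from the $\beta$-SBM, the output distribution is within $\ep$ of the uniform distribution on the fiber of $G$.
\end{restatable}

This gives a polynomial-time conditional test whose level is controlled uniformly over all parameters (Remark~\ref{rmk:test}). Only Theorems~\ref{thm:sampler} and~\ref{thm:typical} depend on the preprints \cite{OAIpm,LM}. We make no attempt to optimize exponents.

\section{A log-concavity inequality for two colors}\label{sec:concave}

Fix a two-coloring and a degree sequence $d$. Let $A$ and $B$ be the first and second color classes, and let $w(G)$ be the number of edges of $G$ inside $A$. Put $\Omega_t=\{G\in\G(d):w(G)=t\}$, so that $N_t=|\Omega_t|$.

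To prove Theorem~\ref{thm:concave} we take $X\in\Omega_a$ and $Y\in\Omega_b$ and exchange edges between them until the first graph has $w=t$. In general we must stop partway along an alternating closed trail, which spoils two degrees in each graph. We then need to repair \emph{both} graphs by small changes that preserve $w$. The main work is to find a place where this is possible.

Our tool is the mountain-climbing lemma \cite{Whittaker}. It was used for bichromatic matchings in \cite{BRVV}, for the switch chain on monotone graphs in \cite{DJM}, and for two-colored fibers in \cite{AK}, where the repairs come from a stability hypothesis. We need no such hypothesis, because our two climbers stay on vertices of the same color and travel until their degrees cross.

\begin{lemma}\label{lem:mountain}
Let $x_0,\dots,x_q$ and $y_0,\dots,y_{q'}$ be integer sequences with steps $\pm1$. Suppose $x_0=y_0=0$, $x_q=y_{q'}=L>0$, and all other terms lie strictly between $0$ and $L$. Then there is a sequence of pairs $(i,i')$ with $x_i=y_{i'}$ that goes from $(0,0)$ to $(q,q')$, with both coordinates changing by $\pm1$ in every step.
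\end{lemma}

\begin{proof}
Form the graph on the pairs with $x_i=y_{i'}$ whose edges are the permitted steps. The pairs $(0,0)$ and $(q,q')$ have degree 1. At any other pair both indices are interior. If $u$ of the two neighbors of $x_i$ are higher, and $u'$ of the two neighbors of $y_{i'}$ are higher, then the degree is $uu'+(2-u)(2-u')$, which is even. So the two vertices of odd degree lie in the same component.
\end{proof}

\begin{lemma}\label{lem:repair}
Suppose $d(Z)=d+\one_u-\one_v$, where $u$ and $v$ have the same color and $d_u\ge d_v$. Then $Z$ is within distance $2$ of $\Omega_{w(Z)}$.
\end{lemma}

\begin{proof}
There is nothing to prove if $u=v$. Otherwise $u$ has larger degree than $v$ in $Z$, so some $x\notin\{u,v\}$ is adjacent to $u$ and not to $v$. Replacing $ux$ by $vx$ restores the degrees and preserves $w$.
\end{proof}

Let $X,Y\in\G(d)$. An \emph{alternating circuit} of $(X,Y)$ is a closed walk $v_0,v_1,\dots,v_p=v_0$ of even length with distinct edges $e_i=v_iv_{i+1}$, such that $e_i\in X\setminus Y$ for even $i$ and $e_i\in Y\setminus X$ for odd $i$. Vertices may repeat. We extend the indices periodically to $\Z$ and identify the circuit with its edge set. For $i<i'<i+p$, the set $S(i,i')=\{e_i,\dots,e_{i'-1}\}$ is an \emph{arc} of the circuit.

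\begin{prop}\label{prop:cut}
Let $C$ be an alternating circuit of $(X,Y)$, let $\omega=w(X\sd C)-w(X)$, and let $j$ be an integer with $0<j<\omega$. Then $C$ has an arc $S$ with an even number of edges such that $X\sd S$ is within distance $2$ of $\Omega_{w(X)+j}$ and $Y\sd S$ is within distance $4$ of $\Omega_{w(Y)-j}$.
\end{prop}

\begin{proof}
Give each index $i$ a class modulo 4, according to its parity and the color of $v_i$:
\[
\begin{array}{c|cccc}
(i,v_i) & (\text{even},A) & (\text{odd},B) & (\text{even},B) & (\text{odd},A)\\ \hline
\text{class} & 0&1&2&3
\end{array}
\]
Consecutive classes differ by $\pm1$ modulo 4. Hence there is a function $\ell:\Z\to\Z$ with steps $\pm1$ such that $\ell(i)$ is congruent to the class of $i$.

The edge $e_i$ lies inside $A$ exactly when $\ell$ steps between some $4y-1$ and $4y$. The step is upward if $e_i\in Y$ and downward if $e_i\in X$. Therefore
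\begin{equation}\label{eq:level}
w(X\sd S(i,i'))-w(X)=\lfloor \ell(i')/4\rfloor-\lfloor \ell(i)/4\rfloor .
\end{equation}
Applied to the whole circuit, the same count gives $\ell(i+p)=\ell(i)+4\omega$.

Call $(i,i')$ \emph{admissible} if $i<i'<i+p$ and $\ell(i')=\ell(i)+4j$. For such a pair, $i$ and $i'$ have the same parity, and $v_i$ and $v_{i'}$ have the same color. With $S=S(i,i')$, equation \eqref{eq:level} gives
\[
w(X\sd S)=w(X)+j,\qquad w(Y\sd S)=w(Y)-j,
\]
and the degree sequences are
\[
d(X\sd S)=d+(-1)^i(\one_{v_{i'}}-\one_{v_i}),\qquad
d(Y\sd S)=d-(-1)^i(\one_{v_{i'}}-\one_{v_i}).
\]
Define the \emph{height} of an index by $h(i)=(-1)^id_{v_i}$. By Lemma~\ref{lem:repair}, every admissible pair satisfies:
\begin{enumerate}[label=(\roman*)]
\item if $h(i')\ge h(i)$, then $X\sd S$ is within distance 2 of $\Omega_{w(X)+j}$;
\item if $h(i')\le h(i)$, then $Y\sd S$ is within distance 2 of $\Omega_{w(Y)-j}$.
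\end{enumerate}

Next we move an admissible pair all the way around the circuit. Since $\omega>0$, the function $\ell$ tends to $\pm\infty$ as $i\to\pm\infty$. So for every $y\in\Z$ there is a last index $\tau(y)$ at which $\ell$ equals $y$. The function $\tau$ is strictly increasing and $\tau(4\omega)=\tau(0)+p$. Hence $(\tau(0),\tau(4j))$ is admissible.

Choose $L$ larger than every value of $\ell$ on $[\tau(0),\tau(0)+p]$. Follow $\ell$ from $\tau(0)$ until it first equals $L$, and follow $\ell-4j$ from $\tau(4j)$ until it first equals $L$. Lemma~\ref{lem:mountain} applies to these two sequences. It gives pairs $(i_s,i'_s)$, starting at $(\tau(0),\tau(4j))$, with $\ell(i'_s)=\ell(i_s)+4j$ and with both coordinates changing by $\pm1$ in each step. The difference $i'_s-i_s$ is even and changes by at most 2 per step. It never equals $0$ or $p$, since that would force $4j=0$ or $4j=4\omega$. So all these pairs are admissible. By the choice of $L$, the index $i_s$ takes every value in $[\tau(0),\tau(0)+p]$.

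Heights and classes have period $p$. Thus at some step $i_s$ has the least height among all indices of class 0, and at some step it has the greatest. Since $i'_s$ has the same class as $i_s$, the difference $h(i'_s)-h(i_s)$ is nonnegative at the former step and nonpositive at the latter. Hence there are $s,s'$ with $|s-s'|\le1$ such that (i) applies to $(i_s,i'_s)$ and (ii) applies to $(i_{s'},i'_{s'})$. The two arcs differ in at most two edges, so $S=S(i_s,i'_s)$ has the required properties.
\end{proof}

\begin{example}
Let $X$ and $Y$ be the two perfect matchings of an 8-cycle $v_0\cdots v_7$ with colors $A,B,B,A,A,B,B,A$, where $v_0v_1\in X$. Then $\ell(i)=i$ and $\omega=2$. For $j=1$ the pair $(0,4)$ is admissible. In $X\sd S(0,4)$ the vertex $v_4$ has one edge too many and $v_0$ has one too few. Replacing $v_4v_5$ by $v_0v_5$ gives a graph in $\Omega_1$. In $Y\sd S(0,4)$ we replace $v_0v_7$ by $v_4v_7$ and again reach $\Omega_1$.
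\end{example}

It remains to show that the exchange loses only a polynomial amount of information. For this we use the pairings of Cooper, Dyer and Greenhill \cite{CDG}.

\thmconcave*

\begin{proof}
We may assume $a<t<b$. Put $t'=a+b-t$.

Let $D$ be a graph in which each vertex $v$ has even degree $2m_v$, and put $\pi(D)=\prod_v m_v!$. A \emph{pairing} of $D$ partitions, at each vertex, the incident edges into pairs. Following the pairs decomposes $D$ into closed trails, which we order by their lexicographically least edges. If $D=Z\sd Z'$, call a pair \emph{bad for $(Z,Z')$} when both of its edges lie in $Z$ or both lie in $Z'$.

Take $(X,Y)\in\Omega_a\times\Omega_b$ and let $D=X\sd Y$. Exactly $\pi(D)$ pairings $\Psi$ of $D$ have no bad pair for $(X,Y)$. Each decomposes $D$ into alternating circuits $C_1,C_2,\dots$. Set
\[
X_l=X\sd C_1\sd\cdots\sd C_l,\qquad Y_l=Y\sd C_1\sd\cdots\sd C_l.
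\]
These graphs lie in $\G(d)$ and satisfy $w(X_l)+w(Y_l)=a+b$. The last $X_l$ equals $Y$, so there is a least $l\geq 1$ with $w(X_l)\ge t$. We assign to the triple $(X,Y,\Psi)$ a pair $(Z,Z')$ as follows.
\begin{enumerate}[label=(\alph*)]
\item If $w(X_l)=t$, let $(Z,Z')=(X_l,Y_l)$.
\item If $w(X_l)>t$, apply Proposition~\ref{prop:cut} to $(X_{l-1},Y_{l-1})$, $C_l$ and $j=t-w(X_{l-1})$. Choose an arc $S$ as given there, and let $(Z,Z')=(X_{l-1}\sd S,\,Y_{l-1}\sd S)$.
\end{enumerate}
In both cases $Z\sd Z'=D$, the graph $Z$ is within distance 2 of $\Omega_t$, and $Z'$ is within distance 4 of $\Omega_{t'}$. At most $n^{2r}$ graphs lie within distance $r$ of a given graph. So at most $n^{12}N_tN_{t'}$ pairs $(Z,Z')$ occur.

Now fix $(Z,Z')$, and hence $D$. We count the triples assigned to it. In case (a), $\Psi$ has no bad pair for $(Z,Z')$, which leaves at most $\pi(D)$ choices. Then $\Psi$ and the index $l\le n^2$ determine $(X,Y)$.

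In case (b), $\Psi$ has exactly two bad pairs for $(Z,Z')$, one at each end of $S$. Each is a path with two edges, so there are at most $(n^3/2)^2$ ways to choose them. Every other pair at a vertex $v$ matches an edge of $Z$ with an edge of $Z'$, which can be done in at most $m_v!$ ways. Once $\Psi$ is known, $C_l$ is the trail that contains the bad pairs, and $S$ is one of the two arcs between them. These data determine $(X,Y)$.

Altogether at most $(n^2+n^6/2)\pi(D)\le n^6\pi(D)$ triples are assigned to $(Z,Z')$. Therefore
\[
N_aN_b=\sum_{(X,Y,\Psi)}\frac{1}{\pi(X\sd Y)}\le n^6\cdot n^{12}N_tN_{t'}.\qedhere
\]
\end{proof}

\section{Sampling from simple-graph fibers}\label{sec:sampling}

In this section $k$ is fixed but arbitrary. We use the following result.

\begin{thm}[{\cite{OAIpm}; see also \cite[Theorem 1.1]{LM}}]\label{thm:pm}
There is a randomized algorithm that, given a graph $H$ and $\ep,\delta\in(0,1)$, approximates the number of perfect matchings of $H$ within a factor $1\pm\ep$ with probability at least $1-\delta$. Its running time is polynomial in the input length, $1/\ep$ and $\log(1/\delta)$.
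\end{thm}

Perfect matchings are self-reducible. By \cite{JVV}, Theorem~\ref{thm:pm} therefore also gives a sampler within distance $\ep$ of uniform, in time polynomial in the size of $H$ and $\log(1/\ep)$.

Suppose $\G(d)\ne\emptyset$. For $\lambda\in\R_{>0}^K$ write $\lambda^c=\prod_{i\le j}\lambda_{ij}^{c(i,j)}$, and define
\[
W_d(\lambda)=\sum_{G\in\G(d)}\lambda^{c(G)},\qquad
\mu_{d,\lambda}(G)=\frac{\lambda^{c(G)}}{W_d(\lambda)}\quad(G\in\G(d)).
\]
When $\lambda_{ij}=e^{\alpha_{ij}}$, the measure $\mu_{d,\lambda}$ is the $\beta$-SBM conditioned on the degrees. It is constant on each fiber. The next lemma is a standard consequence of Tutte's construction \cite{Tutte}.

\begin{lemma}\label{lem:tutte}
For rational $\lambda$ given in binary, there is an FPRAS for $W_d(\lambda)$. One can also sample within distance $\ep$ of $\mu_{d,\lambda}$ in time polynomial in the input length and $\log(1/\ep)$.
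\end{lemma}

\begin{proof}
All graphs in $\G(d)$ have the same number of edges, so we may clear denominators and assume that $\lambda$ is integral.

Build a graph $T_d$ with $d_v$ copies of each vertex $v$, and with two adjacent vertices $e_u,e_v$ for each pair $e=uv$. Join $e_u$ to all copies of $u$, and $e_v$ to all copies of $v$. A perfect matching of $T_d$ determines a graph in $\G(d)$, consisting of the pairs $e$ for which $e_ue_v$ is not used. Each graph in $\G(d)$ arises exactly $\prod_v d_v!$ times. For $e=uv$ with $u<v$, give the edges from $e_u$ to the copies of $u$ the weight $\lambda_{z(u)z(v)}$, and give all remaining edges weight 1. A matching that determines $G$ then has weight $\lambda^{c(G)}$.

To remove a weight $q>1$ from an edge $xy$, use the binary expansion of $q$ to build an acyclic digraph with $O(\log q)$ vertices, source $x$, sink $y$, and exactly $q$ paths from $x$ to $y$. Split each inner vertex into adjacent in- and out-copies, and let each arc become an edge from the out-copy of its tail to the in-copy of its head. A matching of this gadget that covers all inner copies covers either both of $x,y$, in $q$ ways, or neither, in one way. Replace each weighted edge by its gadget and apply Theorem~\ref{thm:pm}.
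\end{proof}

We measure how accessible a fiber is by
\[
\rho(d;c)=\sup_{\lambda\in\R_{>0}^K}\mu_{d,\lambda}\big(\F(d;c)\big).
\]
Weighting followed by rejection is a classical strategy, used for matchings of a given size in \cite{JS}. For fixed $k$, a good weight can be found by exhaustive search.

\begin{prop}\label{prop:reject}
There is a randomized algorithm that, given $z,d,c$ and $\rho_0,\ep\in(0,1)$, runs in time polynomial in $n$, $1/\rho_0$ and $\log(1/\ep)$, and returns either a graph in $\F(d;c)$ or ``fail''. If $\rho(d;c)\ge\rho_0$, its output is within distance $\ep$ of uniform on $\F(d;c)$. Under the same condition, $|\F(d;c)|$ can be approximated within a factor $1\pm\ep$, with probability at least $3/4$, in time polynomial in $n$, $1/\rho_0$ and $1/\ep$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the set of vectors with entries $\lambda_{ij}=(1+n^{-2})^{a_{ij}}$, where the $a_{ij}$ are integers with $|a_{ij}|\le 7\,K!\,n^{2K+2}$. It has polynomially many elements, each of polynomial length. We claim that for every nonempty fiber, writing $\rho=\rho(d;c)$,
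\begin{equation}\label{eq:grid}
\max_{\lambda\in\Lambda}\mu_{d,\lambda}\big(\F(d;c)\big)\ge \frac{\rho}{6n^{2K}}.
\end{equation}

Put $N(c')=|\F(d;c')|$. At most $n^{2K}$ of these numbers are nonzero, and their sum is at most $2^{n^2}$. In particular $\rho\ge2^{-n^2}$. Consider the following system in the unknown $\alpha\in\R^K$:
\begin{equation}\label{eq:system}
\alpha\cdot(c'-c)\le\log\frac{2N(c)}{\rho N(c')}\qquad\text{for all $c'$ with $N(c')>0$.}
\end{equation}
It says that under $\mu_{d,e^\alpha}$, no fiber is more than $2/\rho$ times as likely as $\F(d;c)$. By the definition of $\rho$, it has a solution. Every solution gives $\F(d;c)$ probability at least $\rho/(2n^{2K})$.

The coefficients in \eqref{eq:system} are integers of absolute value at most $n^2$, and the right sides have absolute value at most $3n^2$. Cramer's rule, applied to a minimal face of the solution set, gives a solution whose coordinates have absolute value at most $3\,K!\,n^{2K}$. Round them to multiples of $\log(1+n^{-2})$. A graph has at most $n^2/2$ edges, so this changes each $\alpha\cdot c(G)$ by at most $1/2$, and each probability by a factor of at most $e$. This proves \eqref{eq:grid}.

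The algorithm fails at once if $\G(d)=\emptyset$. Otherwise, for each $\lambda\in\Lambda$ it draws
\[
T=\lceil 6n^{2K}\rho_0^{-1}\log(2/\ep)\rceil
\]
independent samples from $\mu_{d,\lambda}$, each with error at most $\ep/(2T|\Lambda|)$. It returns the first sample that lies in $\F(d;c)$, and fails if there is none. With exact samples, the output would be uniform conditioned on success. If $\rho\ge\rho_0$, then by \eqref{eq:grid} the probability of failure would be at most $\ep/2$. The sampling errors add at most $\ep/2$.

To count, estimate each $\mu_{d,\lambda}(\F(d;c))$ by a sample frequency, with additive error at most $\ep\rho_0/(60n^{2K})$. By Hoeffding's inequality, polynomially many samples achieve this for all $\lambda\in\Lambda$ with probability at least $7/8$. By \eqref{eq:grid}, the largest estimate then has relative error at most $\ep/8$. For the corresponding $\lambda$, use Lemma~\ref{lem:tutte} and the identity
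\[
|\F(d;c)|=\lambda^{-c}\,W_d(\lambda)\,\mu_{d,\lambda}\big(\F(d;c)\big).\qedhere
\]
\end{proof}

\thmsampler*

\begin{proof}
A nonempty fiber equals $\Omega_t$ with $t=c(1,1)$. Consider the upper convex hull of the points $(s,\log N_s)$ with $N_s>0$, and take a supporting line above $t$. Let $-\theta$ be its slope. Then $u_s=e^{\theta s}N_s$ attains its maximum $U$ either at $t$ or at two integers $a<t<b$. In the second case, Theorem~\ref{thm:concave} gives
\[
U^2=u_au_b\le n^{18}u_tu_{a+b-t}\le n^{18}u_tU.
\]
So $u_t\ge n^{-18}U$ in both cases. At most $n^2$ of the $u_s$ are nonzero. Taking $\lambda_{11}=e^\theta$ and $\lambda_{12}=\lambda_{22}=1$, we obtain
\[
\rho(d;c)\ge \frac{u_t}{\sum_su_s}\ge n^{-20}.
\]
Now apply Proposition~\ref{prop:reject} with $\rho_0=n^{-20}$. If the fiber is empty, no sample lies in it and the counting algorithm returns 0.
\end{proof}

\begin{remark}
The same proof applies to $0/1$ matrices with prescribed row sums, column sums and sum over one submatrix. View them as bipartite graphs, and let $A$ consist of the rows and columns of the submatrix. For an admissible pair, $v_i$ and $v_{i'}$ lie on the same side, so the repairs preserve the bipartition. The graph $T_d$, built from row--column pairs only, is bipartite. In this setting the theorem of Jerrum, Sinclair and Vigoda \cite{JSV} can replace Theorem~\ref{thm:pm}.
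\end{remark}

\thmtypical*

\begin{proof}
Apply Proposition~\ref{prop:reject} to the fiber of $G$ with $\rho_0=\delta n^{-2K}$. Conditioned on $d(G)=d$, the graph $G$ has law $\mu_{d,e^\alpha}$. Under this law, a fiber with $\rho(d;c)<\rho_0$ has probability less than $\rho_0$. There are at most $n^{2K}$ fibers, so $\rho(d(G);c(G))\geq\rho_0$ with probability at least $1-\delta$.
\end{proof}

\begin{remark}\label{rmk:test}
Choose any test statistic and a nominal level $\gamma$, and run this algorithm $q$ times independently. Reject the model if some run fails. Otherwise reject if the usual Monte Carlo $p$-value is at most $\gamma$. The condition $\rho\ge\rho_0$ depends only on the fiber, and when it holds the $q$ outputs are within distance $q\ep$ of independent uniform samples. The test therefore has level at most $\gamma+\delta+q\ep$ for all $\alpha$ and $\beta$, with no assumption on the degrees or the sizes of the blocks.
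\end{remark}

\section{Slow mixing of small moves}\label{sec:slow}

The definition of a fiber does not allow us to forbid individual edges. The next lemma shows how to get the same effect from the degrees and colors alone, and it underlies all our lower bounds. For $b=0$ it is closely related to the decomposition of degree sequences in \cite{Tysh}. The freedom to choose $b\neq 0$ will be essential in Section~\ref{sec:three}.

Let $\Gamma$ be $\Z$, or $\Z^2$ with the lexicographic order. Give each vertex $v$ a \emph{position} $x_v\in\Gamma$, and each unordered pair of colors a value $b_{ij}\in\Gamma$. Define
\[
s(uv)=x_u+x_v-b_{z(u)z(v)},\qquad F_+=\{uv:s(uv)>0\},\qquad F_0=\{uv:s(uv)=0\}.
\]
We call the pairs in $F_0$ \emph{free}.

\begin{lemma}\label{lem:face}
Let $f\in\Z^n$ and $g\in\Z^K$ satisfy $\sum_vf_vx_v=\sum_{i\le j}g(i,j)b_{ij}$. Then $M\mapsto F_+\cup M$ is a bijection
\[
\{M\subseteq F_0: d(M)=f,\ c(M)=g\}\longrightarrow\F\big(d(F_+)+f;\ c(F_+)+g\big).
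\]
\end{lemma}

\begin{proof}
For any graph $G$, the sum $\sum_{e\in G}s(e)$ equals $\sum_vd_vx_v-\sum_{i\le j}c(i,j)b_{ij}$, where $(d;c)$ is the degree-color sequence of $G$. So for $G$ in the fiber on the right, the hypothesis gives
\[
0=\sum_{e\in F_+}s(e)-\sum_{e\in G}s(e)=\sum_{e\in F_+\setminus G}s(e)+\sum_{e\in G\setminus F_+}(-s(e)).
\]
The terms of the first sum on the right are positive, and those of the second are nonnegative. Hence $F_+\subseteq G\subseteq F_+\cup F_0$, and the lemma follows.
\end{proof}

Our slowly mixing fiber is made from two perturbed half graphs. These are the standard source of unstable degree sequences; see \cite{half}.

\begin{example}\label{ex:half}
Let $m\ge1$. On the vertices $p_0,\dots,p_m,q_0,\dots,q_m$ take the graph $T=\{p_iq_j:i>j\}$, and put $f=d(T)+\one_{p_0}+\one_{q_m}$. Order the vertices as
\[
p_0<q_0<p_1<q_1<\dots<p_m<q_m,
\]
and orient each pair $p_iq_j$ from its smaller end to its larger end. The pairs in $T$ point from a $q$ to a $p$, and the other pairs point from a $p$ to a $q$.

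A set $M$ of pairs $p_iq_j$ has degree sequence $f$ exactly when $M\sd T$ is a unit flow from $p_0$ to $q_m$. The orientation is acyclic, so this means that $M\sd T$ is a directed path from $p_0$ to $q_m$. Such a path is determined by its set of inner vertices. There are at least $2^m$ paths, since for every $I\subseteq[m]$ we may use the inner vertices $q_{i-1},p_i$ with $i\in I$.

Give $p_0$ and $q_m$ color 1, and all other vertices color 2. Then $w(M)=1$ for the \emph{direct} path, which consists of the single pair $p_0q_m$, and $w(M)=0$ for every other path. Take $b=0$ and give the $p_i$ position $1$ and the $q_j$ position $-1$. Lemma~\ref{lem:face} then gives a degree sequence with two consecutive values $N_t\geq 2^m-1$ and $N_{t+1}=1$.
\end{example}

\thmslow*

\begin{proof}
Write $n=4m+4$ and take two copies of Example~\ref{ex:half}, with the same degrees $f$ and the same coloring. In copy $\iota\in\{1,2\}$, give the $p_i$ position $\iota$ and the $q_j$ position $-\iota$. Let $b=0$. The free pairs are the pairs $p_iq_j$ within a single copy, and $\sum_vf_vx_v=0$. Let $g$ be the color sequence of a set of free pairs with degrees $f$ and $w=1$.

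By Lemma~\ref{lem:face} we obtain a fiber whose elements are pairs of paths, one in each copy, exactly one of which is direct. Let $\mathcal S$ be the half of the fiber in which the first path is direct. Then $|\mathcal S|\ge2^m-1\ge 2^{m-1}$.

Let $\mathcal B\subseteq\mathcal S$ be the set of states from which the chain can leave $\mathcal S$ in one step. Such a step replaces the second path by the direct one. If that path has $r$ inner vertices, the step changes at least $r+2$ pairs. Hence $r+2\le n/50$, and so $r\le 2m/25$. The binary entropy function satisfies $\mathrm H(1/25)<1/4$, so
\[
|\mathcal B|\le\sum_{r\le 2m/25}\binom{2m}{r}\le 2^{2m\mathrm H(1/25)}\le2^{m/2}.
\]

Start the chain from the uniform distribution on $\mathcal S$. At every time its law is at most twice the stationary law, so it lies in $\mathcal B$ with probability at most $|\mathcal B|/|\mathcal S|$. After $t$ steps it is therefore outside $\mathcal S$ with probability at most $t|\mathcal B|/|\mathcal S|$. To be within distance $1/4$ of uniform, this probability must be at least $1/4$. Thus the mixing time is at least $|\mathcal S|/(4|\mathcal B|)\ge2^{m/2-3}\ge2^{n/8-4}$.
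\end{proof}

\section{Three or more colors}\label{sec:three}

We now show that with three colors the free pairs can imitate any graph. The result is in the spirit of the universality theorem of De Loera and Onn for three-way tables \cite{DO}.

Let $(H,r)$ be an instance of Exact Matching. We may assume that $H$ has vertex set $[\nu]$ and at least one edge. Set
\[
m=5\nu,\qquad R=2|E(H)|,\qquad h_u=(8m+4)u\quad(u\in[\nu]),
\]
and give the edges $e$ of $H$ distinct labels $\xi_e\in\{2,4,\dots,R\}$. We use positions in $\Z^2$ and the values
\[
b_{11}=b_{22}=b_{33}=(0,0),\qquad b_{12}=(1,0),\qquad b_{13}=(0,1),\qquad b_{23}=(0,m).
\]
We write $(i;x,y)$ for a vertex of color $i$ at position $(x,y)$. The construction has a path for each vertex of $H$ and a path for each edge of $H$.

\smallskip
\noindent\emph{Wires.} Let $\chi(s)=1$ for even $s$ and $\chi(s)=2$ for odd $s$. For each $u\in[\nu]$, create the vertices
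\[
u_s^+=(\chi(s);s,h_u)\quad(-R\le s\le R),\qquad
u_s^-=(\chi(s);-s,-h_u)\quad(-R\le s<R).
\]
The \emph{wire} of $u$ is the path $u_R^+,u_{R-1}^-,u_{R-1}^+,\dots,u_{-R}^-,u_{-R}^+$.

\smallskip
\noindent\emph{Links.} Let $e=uv$ be an edge of $H$ with $u<v$, and write $\xi=\xi_e$. Define the positive even integers
\[
(\sigma_e,\tau_e)=
\begin{cases}
\big(4(u+v)+2m,\ 8(u+v)-2\big)&\text{if $e$ is red,}\\
\big(4(u+v),\ 8(u+v)\big)&\text{otherwise.}
\end{cases}
\]
In both cases $\sigma_e+m\tau_e=h_u+h_v$. Put $J=\sigma_e+\tau_e$. We define colors $i_0,\dots,i_J$ and heights $y_0>\dots>y_J$, starting from $i_0=1$ and $y_0=h_u$.
\begin{itemize}
\item First take $\sigma_e-1$ steps that lower the height by 1, with colors alternating $1,3,1,\dots,3$.
\item Then take $\tau_e$ steps that lower the height by $m$, with colors alternating $3,2,3,\dots,3$.
\item Finally take one step that lowers the height by 1, from color 3 to color 1.
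\end{itemize}
Thus $i_J=1$ and $y_J=-h_v$. For $0<j<J$, create the \emph{inner vertices}
\[
e_j^+=(i_j;\xi,y_j),\qquad e_j^-=(i_j;-\xi,-y_j).
\]
The same formulas describe two existing wire vertices, which we name $e_0^+:=u_\xi^+$ and $e_J^-:=v_{-\xi}^+$. The \emph{link} of $e$ is the path $e_0^+,e_1^-,e_1^+,\dots,e_{J-1}^-,e_{J-1}^+,e_J^-$.

\smallskip
In total there are $O(\nu|E(H)|)$ vertices.

\begin{lemma}\label{lem:induced}
The free pairs are exactly the edges of the wires and links.
\end{lemma}

\begin{proof}
Every edge of a wire or link is free, by adding the two positions. For the converse, let $\mathcal H=\{\pm h_{u'}:u'\in[\nu]\}$ be the set of second coordinates of wire vertices. We first claim that on the link of $e=uv$, for $0<j<J$:
\begin{enumerate}[label=(\alph*)]
\item if $i_j=1$, then $y_j\notin\mathcal H$;
\item if $i_j=3$, then $y_j+1\in\mathcal H$ only for $j=1$, and $y_j-1\in\mathcal H$ only for $j=J-1$.
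\end{enumerate}
Since $\sigma_e<18\nu<8m+4$, the only element of $\mathcal H$ in $[h_u-\sigma_e,h_u]$ is $h_u$. This proves (a), and it proves (b) for $j<\sigma_e$. For the remaining indices of color 3 we have $y_j\equiv -h_v+1\pmod{2m}$. Also $h_{u'}\equiv4u'\pmod{2m}$ and $2m=10\nu$. The integer $4v\pm4u'-2$ is nonzero and has absolute value less than $10\nu$, so $y_j+1\notin\mathcal H$. The integer $4v\pm4u'$ is divisible by $10\nu$ only when it is zero, so $y_j-1\in\mathcal H$ forces $y_j-1=-h_v$. This means $j=J-1$, and the claim is proved.

Consider a free pair of two wire vertices. Their colors lie in $\{1,2\}$, so their second coordinates sum to zero. They are therefore $u_s^+$ and $u_{s'}^-$ for a single $u$, with $s-s'\in\{0,1\}$. This is an edge of the wire.

Now consider a free pair that contains an inner vertex $e_j^\pm$, whose first coordinate $\pm\xi_e$ is even. Suppose the two colors are 1 and 2. Then the other vertex has odd first coordinate, so it is a wire vertex of color 2. This gives $i_j=1$ and $y_j\in\mathcal H$, contrary to (a). In all other cases the first coordinates sum to zero, which leaves two possibilities.
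\begin{enumerate}[label=(\roman*)]
\item The pair is $e_j^+e_l^-$, with both vertices inner. Then $y_j-y_l$ is $0$, $1$ or $m$, according as the colors are equal, $\{1,3\}$ or $\{2,3\}$. The heights are strictly decreasing integers, so $l=j$ in the first case and $l=j+1$ in the second. In the third case also $l=j+1$, because both steps next to an index of color 2 have length $m$. So the pair is an edge of the link.
\item The other vertex is a wire vertex with even first coordinate, and hence of color 1. By (a), $i_j\neq 1$, so $i_j=3$. If the inner vertex is $e_j^+$, then $y_j-1\in\mathcal H$, and by (b) the pair is $e_{J-1}^+e_J^-$. If it is $e_j^-$, then $y_j+1\in\mathcal H$, and the pair is $e_0^+e_1^-$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:matchings}
The perfect matchings $M$ of $F_0$ are in bijection with the perfect matchings of $H$. Put $\Sigma=1+\dots+\nu$. If the matching of $H$ that corresponds to $M$ has $r'$ red edges, then the color sequence of $M$ satisfies
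\[
c(1,2)=\nu R,\qquad c(1,3)=4\Sigma+2mr',\qquad c(2,3)=8\Sigma-2r'.
\]
\end{lemma}

\begin{proof}
A link has an even number of inner vertices. So $M$ contains either all of its edges $e_j^+e_{j+1}^-$, in which case we call the link \emph{used}, or all of its monochromatic edges $e_j^-e_j^+$. On a wire, the vertices $u_s^+$ outnumber the vertices $u_s^-$ by one, and links attach only to the former. Hence each wire meets exactly one used link. Deleting any one vertex $u_s^+$ from a wire leaves a graph with a unique perfect matching. This gives the bijection.

A used link contributes $\sigma_e$ to $c(1,3)$ and $\tau_e$ to $c(2,3)$, and no other edge of $M$ contributes to these entries. Summing over a perfect matching of $H$ gives the last two formulas. Finally, all positions cancel in pairs except those of the vertices $u_R^+$. Since $M$ is a perfect matching of free pairs,
\begin{equation}\label{eq:positions}
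\sum_{i\le j}c(i,j)b_{ij}=\sum_vx_v=\big(\nu R,\ (8m+4)\Sigma\big).
\end{equation}
The first coordinate gives $c(1,2)=\nu R$.
\end{proof}

\thmthree*

\begin{proof}
In the construction above, let $f=(1,\dots,1)$ and set
\[
g(1,2)=\nu R,\qquad g(1,3)=4\Sigma+2mr,\qquad g(2,3)=8\Sigma-2r.
\]
Define the diagonal entries by $2g(i,i)+\sum_{j\ne i}g(i,j)=|z^{-1}(i)|$, a relation that holds for every perfect matching. By Lemma~\ref{lem:matchings}, the perfect matchings of $F_0$ with color sequence $g$ correspond to the exact matchings of $H$.

If some entry of $g$ is not a nonnegative integer, there is no exact matching and we output an empty fiber. Otherwise, we have $g(1,3)+m\,g(2,3)=(8m+4)\Sigma$, so the value of $\sum_vx_v$ in \eqref{eq:positions} shows that the hypothesis of Lemma~\ref{lem:face} holds. That lemma gives the required fiber and bijection. For $k>3$, add one vertex of degree zero in each further color.

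For the reverse reduction, fix $k$ and number the color pairs $0,\dots,K-1$. We may assume that all entries of $d$ and $c$ are nonnegative and smaller than $n^2$. Take the graph $T_d$ from Lemma~\ref{lem:tutte}. For $e=uv$ with $u<v$, give the edges from $e_u$ to the copies of $u$ the cost $n^{2\iota}$, where $\iota$ is the number of the color pair of $e$. All other edges have cost zero. The cost of a perfect matching is then the integer whose digits in base $n^2$ form the color sequence of the corresponding graph.

Replace each edge of cost $q>0$ by a path with $2q+1$ edges, and color $q$ of its $q+1$ odd-numbered edges red. The resulting graph has polynomial size. Let $r$ be the integer with digits $c$. Then the exact matchings map onto $\F(d;c)$, and every graph in the fiber has exactly $\prod_vd_v!$ preimages.

Both reductions preserve nonemptiness, preserve cardinality up to a known factor, and carry uniform distributions to uniform distributions.
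\end{proof}

Taking no red edges and $r=0$ in Theorem~\ref{thm:three} shows that counting a three-colored fiber exactly is \#P-hard, by Valiant's theorem \cite{Valiant}. When the number of colors may grow, Lemma~\ref{lem:face} gives NP-hardness even with $b=0$.

\thmnp*

\begin{proof}
The problem is clearly in NP. We reduce from the problem of deciding whether a partial Latin square can be completed, which is NP-complete \cite{Colbourn}.

Let the partial square have order $q$. For $i,j,s\in[q]$, create a vertex $a_{i,s}$ of color $i$ at position $s$, and a vertex $a'_{j,s}$ of color $q+j$ at position $-s$. Let $b=0$. The free pairs are the pairs $a_{i,s}a'_{j,s}$, and we read such a pair as writing the symbol $s$ in cell $(i,j)$.

Let $f$ equal 1 at $a_{i,s}$ if $s$ is missing from row $i$, and equal 1 at $a'_{j,s}$ if $s$ is missing from column $j$. Let $g(i,q+j)=1$ if cell $(i,j)$ is empty. All other entries of $f$ and $g$ are zero. Each symbol is missing from equally many rows and columns, so $\sum_vf_vx_v=0$.

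A set of free pairs has degrees $f$ and color sequence $g$ exactly when it completes the square. By Lemma~\ref{lem:face}, the completions are in bijection with a fiber that has $n=2q^2$ vertices and $k=2q=\sqrt{2n}$ colors. Adding polynomially many vertices of degree zero makes $k\le n^\eta$.
\end{proof}

The worst-case sampling problem is thus polynomial for $k\le2$, and intractable for unbounded $k$ unless $\mathrm{NP}=\mathrm{RP}$. By Theorem~\ref{thm:three}, all fixed values $k\geq 3$ come down to a single question.

\begin{question}
Can exact matchings, or equivalently the graphs in a three-colored fiber, be sampled almost uniformly in polynomial time?
\end{question}

\end{document}
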